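\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{A Sharp $\log\log n$ Threshold for Non-Preemptive Energy Efficient Scheduling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum-energy non-preemptive scheduling of $n$ jobs with release dates and deadlines on heterogeneous speed scalable processors.
There are arbitrarily many processor types and at least $m$ processors of each type.
Works, time windows and power exponents all depend on the type, and the exponents are at most a constant $\alpha>1$.
We show that approximability changes abruptly at
$m^*=\ln\ln n/\ln\frac{\alpha}{\alpha-1}$.
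For every fixed $\delta>0$, there is a randomized polynomial-time constant-factor approximation when $m\geq(1+\delta)m^*$,
whereas every constant factor is $\mathcal{NP}$-hard when $m\leq(1-\delta)m^*$.
When $m=\omega(\log\log n)$, our ratio is $1+o(1)$.
Earlier polynomial-time guarantees grow with $n$ or with the ratio of the largest to the smallest work, even on identical processors.
The algorithm rounds a configuration linear program and reschedules the conflicting jobs in rounds of doubly exponentially increasing speed.
It gives the same guarantees for non-preemptive job shops and for packet routing with deadlines.
\end{abstract}

\section{Introduction}

A processor can save energy by running more slowly.
In the speed-scaling model of Yao et al.~\cite{YDS}, running at speed $s$ requires power $s^{\alpha}$,
and the task is to meet all deadlines with the least energy.
The problem is much better understood when jobs may be interrupted than when they may not.
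Without preemption, a long job that covers the window of a short one makes its processor unavailable to the short job at any speed.

Bampis et al.~\cite{BKLLS} showed that randomized rounding of configuration linear programs (LPs) gives constant approximation ratios
for several energy problems, including preemptive scheduling on fully heterogeneous processors and preemptive job shops.
Their main open question was whether non-preemptive multiprocessor scheduling has a constant-factor approximation.
We study this question in their heterogeneous model, keeping track of one more parameter: the number of processors of each kind.

Formally, we have a set $\mathcal{J}$ of $n$ jobs and a set $\mathcal{P}$ of processor \emph{types}.
Type $i$ consists of $m_i\geq m$ identical processors with power function $s^{\alpha_i}$, where $1\leq\alpha_i\leq\alpha$ and $\alpha>1$ is fixed.
On type $i$, job $j$ has a window $[r_{i,j},d_{i,j})$ and a work $w_{i,j}>0$; an infinite work means that $j$ cannot use this type.
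A schedule gives each job one processor and one interval inside the corresponding window,
so that the intervals on each processor are disjoint.
By convexity a job is best run at constant speed, so executing $j$ on type $i$ during an interval $I$ takes energy
$w_{i,j}^{\alpha_i}/|I|^{\alpha_i-1}$. We minimize the total energy.
The case of one type is the problem on identical processors, and the case $m=1$ is the fully heterogeneous environment of~\cite{BKLLS}.

We determine, including the leading constant, how large $m$ must be for a constant-factor approximation to exist.

\subsection{Related Work}

For one processor, Antoniadis and Huang~\cite{AH} proved that the non-preemptive problem is $\mathcal{NP}$-hard and gave the first constant ratio.
The constant was improved in~\cite{BKLLS,BLL,CLMM}.

For $m$ identical processors, Bampis et al.~\cite{BKLLN} obtained the ratio $m^{\alpha}n^{(\alpha-1)/m}$.
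Cohen-Addad et al.~\cite{CLMM} obtained a constant for equal works, and a ratio polynomial in $w_{\max}/w_{\min}$ in general.
Bampis, Letsios and Lucarelli~\cite{BLL} obtained $O((w_{\max}/w_{\min})^{\alpha})$ for heterogeneous processors.
In quasi-polynomial time, Im and Shadloo~\cite{IS} gave an approximation scheme for identical processors.

Some ingredients of our approach come from earlier work.
The LP and the initial independent rounding follow~\cite{BKLLS}, and our time grid is similar to that of Huang and Ott~\cite{HO}.
Rounding an interval LP and discarding the jobs that overflow is standard in throughput maximization,
where it is nearly optimal on many machines~\cite{ILM}.
In our problem no job may be discarded, and the difficulty is to pay for the ones that overflow.
Doubly exponential decay is familiar from balanced allocations~\cite{ABKU}, where it has a different cause.
Nested windows were used by Chuzhoy and Naor~\cite{CN} to prove an $\Omega(\log\log n)$ hardness for machine minimization.

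\subsection{Notation}

Let $OPT$ be the minimum energy. We write
\[
\beta=\alpha-1,\qquad \theta=\frac{\alpha}{\alpha-1}=1+\frac1\beta,\qquad m^*=\frac{\ln\ln n}{\ln\theta}.
\]
Thus $m^*\leq\alpha\ln\ln n$, and $n^{\theta^{-q}}=\exp(\theta^{m^*-q})$ for every $q$.
We assume $n\geq3$. We also assume $m_i\leq n$, since further processors are useless.
Constants in $O(\cdot)$ depend only on $\alpha$, unless stated otherwise.
Intervals are closed on the left and open on the right.
For a random variable $X$, let $\|X\|_r=\E[|X|^r]^{1/r}$.
We often use the fact that shortening an execution by a factor $F\geq1$ multiplies its energy by at most $F^{\beta}$.

\subsection{Our Contribution}

In Section~\ref{sec:multi} we give a randomized polynomial-time algorithm with the ratios in Table~\ref{tbl} (Theorem~\ref{thm:main}).
They do not depend on the works, the windows or the number of types.
In Section~\ref{sec:lower} we prove the lower bound in the table (Theorem~\ref{thm:hard}).
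The two bounds have the same base $\theta$ in the exponent, which is why the threshold $m^*$ is sharp.
In Section~\ref{sec:shop} we extend the algorithm to job shops and to routing (Theorem~\ref{thm:shop}).

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l||l|l}
Processors per type & Approximation ratio & $\mathcal{NP}$-hard ratio\\
\hline\hline
$m\leq(1-\delta)m^*$ & $O(m^{\alpha})\cdot n^{\alpha\theta^{-m}}$ & $n^{c\theta^{-m}}\geq\exp(c\ln^{\delta}n)$\\
$m\geq(1+\delta)m^*$ & constant & \\
$m=\omega(\log\log n)$ & $1+o(1)$ &
\end{tabular}
\end{center}
\caption{Our results. Here $\delta>0$ is fixed and $c>0$ depends only on $\alpha$.}
\label{tbl}
\end{table}

The base $\theta$ arises as follows.
Suppose that a job is still unscheduled with probability $p$.
We can then afford to speed it up by a factor $p^{-1/\beta}$.
Doing so for all unscheduled jobs, and placing them at random on a fresh processor,
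lowers the probability to about $p\cdot p^{1/\beta}=p^{\theta}$.
After about $m^*$ processors it is polynomially small.

For heterogeneous processors this answers the question of~\cite{BKLLS} on both sides of the threshold.
For identical processors it gives a positive answer whenever $m\geq(1+\delta)m^*$.
We do not settle the case of fewer identical processors;
Proposition~\ref{prop:gap} shows that our LP is too weak below the threshold.

\section{Technical Probabilistic Propositions}

The first proposition bounds the moments of the number of jobs that the rounding places at a given time.

\begin{proposition}\label{prop:moment}
Let $X$ be a sum of independent Bernoulli variables with $\E[X]\leq\mu$. For every integer $r\geq1$, we have $\|X\|_r\leq\mu+r$.
\end{proposition}
\begin{proof}
The case $r=1$ is clear. Let $r\geq2$ and $X=\sum_jX_j$. By independence and induction,
\[
\E[X^r]=\sum_j\Pr[X_j=1]\,\E[(1+X-X_j)^{r-1}]\leq\mu\,(1+\|X\|_{r-1})^{r-1}\leq(\mu+r)^r.\qedhere
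\]
\end{proof}

The second consists of two standard Chernoff bounds.

\begin{proposition}\label{prop:tail}
For $X$ as above, every integer $g\geq1$ and every $a>0$,
\[
\Pr[X\geq g]\leq\left(\frac{e\mu}{g}\right)^{g}
\qquad\text{and}\qquad
\Pr[X\geq\mu+a]\leq\exp\left(-\frac{a^2}{2\mu+a}\right).
\]
\end{proposition}

The third lets us multiply the failure probabilities of rounds that are not independent.

\begin{proposition}\label{prop:holder}
Let $Q_0,\ldots,Q_k$ be non-negative random variables with $k\leq m$, $Q_0\leq1$ and $\E[Q_0]\leq p$. Then
$\E[Q_0Q_1\cdots Q_k]\leq\sqrt{p}\,\prod_{h=1}^{k}\|Q_h\|_{2m}$.
\end{proposition}
\begin{proof}
Apply H\"older's inequality, noting that $\frac12+\frac{k}{2m}\leq1$ and $\|Q_0\|_2^2\leq\E[Q_0]$.
\end{proof}

\section{Heterogeneous Multiprocessor without Preemptions}\label{sec:multi}

We divide the processors of each type into groups of between $m$ and $2m-1$ processors and regard each group as a separate type.
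This does not change the problem, so from now on $m\leq m_i<2m$.

An \emph{operation} is an amount of work together with a type and an interval in which it is to be executed.
A \emph{configuration} of a job is a set of operations, with pairwise disjoint intervals, that is a valid way to execute the job.
In this section every configuration has one operation.
With Section~\ref{sec:shop} in mind, Lemmas~\ref{lem:grid} and~\ref{lem:round} use only two facts:
one configuration per job gives at most $n$ operations in total,
and a configuration stays valid when its intervals are replaced by subintervals.

\subsection{Linear Programming Relaxation}

Fix $\varepsilon\in(0,1)$, and choose a rational $\varepsilon'=\Theta(\varepsilon)$ in $(0,1)$ with $(1-\varepsilon')^{-\beta}\leq1+\varepsilon$.
The release dates and deadlines cut the time axis into \emph{elementary intervals}.
Divide each of them into $G$ equal \emph{steps}, where $G$ is the smallest even integer that is at least $(2n+1)/\varepsilon'$.
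The endpoints of the steps are the \emph{grid points}.

\begin{lemma}\label{lem:grid}
There is a schedule of energy at most $(1+\varepsilon)OPT$ in which all operations start and end at grid points.
\end{lemma}
\begin{proof}
The start and completion times of an optimal schedule cut an elementary interval into at most $2n+1$ slices.
To a slice that occupies a fraction $f$ of the interval, allot $\lceil(1-\varepsilon')fG\rceil$ steps.
This uses at most $(1-\varepsilon')G+2n+1\leq G$ steps; give the unused ones to the last slice.
Keeping the slices in order, we obtain an increasing bijection of the time axis that fixes all release dates and deadlines.
It therefore maps the optimal schedule to a feasible one.
Every operation keeps at least a fraction $1-\varepsilon'$ of its length.
\end{proof}

Let $\mathcal{C}_j$ be the set of configurations of $j$ whose intervals start and end at grid points, and let $E_{j,c}$ be the energy of $c\in\mathcal{C}_j$.
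Write $(i,t)\in c$ if $c$ has an operation of type $i$ whose interval contains $t$. The relaxation is
\begin{align}
\min\ \sum_{j,c}E_{j,c}\,x_{j,c}&\nonumber\\
\sum_{c\in\mathcal{C}_j}x_{j,c}&=1 &&\text{for all } j\in\mathcal{J},\label{lp:job}\\
\sum_{j,c\,:\,(i,t)\in c}x_{j,c}&\leq m_i &&\text{for all } i\in\mathcal{P}\text{ and all grid points } t,\label{lp:load}\\
x_{j,c}&\geq0.\nonumber
\end{align}
Its size is polynomial in the input size and $1/\varepsilon$.
By Lemma~\ref{lem:grid}, its value $LP^*$ is at most $(1+\varepsilon)OPT$.
The left side of~(\ref{lp:load}) is constant on each step, so~(\ref{lp:load}) holds at all real times $t$.

\subsection{Randomized Rounding}

We use two ways of placing intervals on processors. The first is the following rule.

\begin{quote}
\emph{Selection with capacity $g$.} Given a family of intervals, reject each one whose left endpoint lies in at least $g$ other members of the family, and accept the rest.
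\end{quote}

Among the accepted intervals that contain a given time, the one that starts last has its left endpoint in all the others.
So there are at most $g$ of them, and the accepted intervals can be assigned greedily to $g$ processors.
With $g=0$, everything is rejected.

The second way is expensive but never fails.

\begin{lemma}\label{lem:last}
Given at most $n$ intervals, we can find in polynomial time a subinterval of length $|I|/(2n)$ in each interval $I$,
so that these subintervals are pairwise disjoint.
\end{lemma}
\begin{proof}
Treat the intervals in order of non-decreasing length.
When $I$ is treated, fewer than $n$ subintervals have been chosen, each of length at most $|I|/(2n)$.
They leave at least half of $I$ free, in at most $n$ gaps. One gap is long enough.
\end{proof}

The algorithm has three parameters: an integer $q$ with $0\leq q\leq m-1$, a probability $s$ and an integer $F_0\geq1$. Put
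\[
g_i=m_i-q-1,\qquad \lambda_h=n^{\theta^{h-1-q}}\quad(1\leq h\leq q+1).
\]
For $1\leq h\leq q$, let $F_h$ be an integer with $4m\lambda_h\leq F_h\leq8m\lambda_h$.
On type $i$, we reserve $g_i$ processors for round $0$ and one processor for each of the rounds $1,\ldots,q+1$.
A \emph{random $F$-part} of an interval is one of its $F$ equal consecutive parts, chosen uniformly.
In Algorithm~\ref{algo} all random choices are independent, and every part is taken from the interval that the operation received in line~2.

\begin{algorithm}[h]
\caption{}\label{algo}
\begin{algorithmic}[1]
\STATE Compute an optimal solution $x$ of the LP.
\STATE Draw one configuration for each job $j$, taking $c$ with probability $x_{j,c}$.
\STATE \emph{Round $0$.} Each operation proposes a random $F_0$-part with probability $s$, and its whole interval otherwise.
On each type $i$, apply selection with capacity $g_i$ and schedule the accepted proposals.
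\STATE \emph{Rounds $h=1,\ldots,q$.} Each unscheduled operation proposes a random $F_h$-part.
On each type, apply selection with capacity $1$ and schedule the accepted proposals.
\STATE \emph{Round $q+1$.} On each type, schedule the remaining operations by Lemma~\ref{lem:last}.
\end{algorithmic}
\end{algorithm}

Different rounds use different processors, so the output is always feasible.

\begin{lemma}\label{lem:round}
Let $\kappa=1-s+s/F_0$. Suppose that $\Pr[X\geq g_i]\leq p$ for every type $i$ and every sum $X$ of independent Bernoulli variables with $\E[X]\leq\kappa m_i$.
Then the expected energy of Algorithm~\ref{algo} is at most
\begin{equation}\label{eq:bound}
\left(1+sF_0^{\beta}+\sqrt{p}\;m\,(8m)^{\beta}\,n^{\beta\theta^{-q}}\right)LP^*.
\end{equation}
\end{lemma}
\begin{proof}
Fix a job $j$, and condition throughout on the configuration drawn for it.
Let $o$ be an operation of this configuration, with type $i$, interval $I$ and energy $E_o$.
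For $t\in I$, let $D(t)$ be the number of other operations of type $i$ whose interval from line~2 contains $t$.
Job $j$ contributes nothing to $D(t)$, and every other job contributes at most one.
Hence $D(t)$ is a sum of independent Bernoulli variables, and $\E[D(t)]\leq m_i<2m$ by~(\ref{lp:load}).
Proposition~\ref{prop:moment} gives
\begin{equation}\label{eq:depth}
\|D(t)\|_{2m}\leq4m.
\end{equation}

Let $Q_0$ be the probability that $o$ is rejected in round $0$, given all the configurations drawn.
An operation whose interval contains a time $t$ makes a proposal containing $t$ with probability exactly $\kappa$.
So, once the proposal of $o$ is fixed, the number of other proposals containing its left endpoint
is a sum of independent Bernoulli variables, one per job, with mean at most $\kappa m_i$.
Therefore $\E[Q_0]\leq p$.

Next let $1\leq h\leq q$, and let $t_1,\ldots,t_{F_h}$ be the left endpoints of the $F_h$ parts of $I$.
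Condition on all the configurations and on any outcome of the earlier rounds that leaves $o$ unscheduled.
If $o$ proposes the part starting at $t_k$, then at most $D(t_k)$ other operations can cover $t_k$, each with probability $1/F_h$.
So $o$ is rejected with probability at most
\[
Q_h=\frac{1}{F_h}\sum_{k=1}^{F_h}\frac{D(t_k)}{F_h}.
\]
This bound depends only on the configurations.
By~(\ref{eq:depth}) and Minkowski's inequality, $\|Q_h\|_{2m}\leq4m/F_h\leq1/\lambda_h$.

Since $\lambda_{h+1}=\lambda_h^{\theta}$ and $\beta(\theta-1)=1$, we have $1/\lambda_h=(\lambda_h/\lambda_{h+1})^{\beta}$.
By Proposition~\ref{prop:holder}, for $1\leq h\leq q+1$ the probability that $o$ takes part in round $h$ is at most
\[
\E[Q_0Q_1\cdots Q_{h-1}]\leq\sqrt{p}\,\prod_{k=1}^{h-1}\frac{1}{\lambda_k}=\sqrt{p}\left(\frac{\lambda_1}{\lambda_h}\right)^{\beta}.
\]
If $o$ is scheduled in round $h$, it is shortened by a factor of at most $8m\lambda_h$.
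This also holds for $h=q+1$, because $\lambda_{q+1}=n$.
Thus each of these $q+1\leq m$ rounds contributes at most $\sqrt{p}\,(8m\lambda_1)^{\beta}E_o$ to the expected energy of $o$.
Round $0$ contributes at most $(1+sF_0^{\beta})E_o$.

Finally, $\lambda_1=n^{\theta^{-q}}$, and the expected sum of $E_o$ over all operations drawn is $LP^*$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a randomized algorithm for the heterogeneous non-preemptive problem that runs in time polynomial in the input size and $1/\varepsilon$
and always returns a feasible schedule. Its expected energy is at most $(1+\varepsilon)\rho\cdot OPT$, where:
\begin{itemize}
\item[(a)] for every $m\geq1$, we can take $\rho=1+8^{\alpha-1}m^{\alpha}\,n^{\alpha\theta^{-m}}$;
\item[(b)] if $m\geq(1+\delta)m^*$ with $0<\delta\leq1$, we can take $\rho$ to depend only on $\alpha$ and $\delta$;
\item[(c)] if $m\geq\max\{2,2m^*\}$, we can take $\rho=1+O\bigl(m^*/m+\sqrt{(\ln m)/m}\,\bigr)$.
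\end{itemize}
\end{theorem}
\begin{proof}
(a) Apply Lemma~\ref{lem:round} with $q=m-1$, $s=0$, $F_0=1$ and $p=1$, and use $\beta\theta=\alpha$.

(b) If $m<8/\delta$, then (a) suffices, because $m\geq m^*$ implies $n^{\theta^{-m}}\leq e$.
Otherwise take $q=\lceil m^*\rceil$, $s=1$ and $F_0=\lceil8e/\delta\rceil$. For every $k\geq m$,
\[
k-q-1\geq k-\frac{k}{1+\delta}-2\geq\frac{\delta k}{2}-2\geq\frac{\delta k}{4}.
\]
So $q\leq m-1$ and $g_i\geq\delta m_i/4$. It follows that $\kappa m_i=m_i/F_0\leq g_i/(2e)$,
and Proposition~\ref{prop:tail} allows $p=2^{-\delta m/4}$.
As $n^{\theta^{-q}}\leq e$, the factor in~(\ref{eq:bound}) is at most
\[
1+\lceil8e/\delta\rceil^{\beta}+(8e)^{\beta}m^{\alpha}2^{-\delta m/8},
\]
which is bounded by a function of $\alpha$ and $\delta$.

(c) Take $q=\lceil m^*\rceil$ and put
\[
\Delta=\sqrt{\frac{6(\alpha+1)\ln m}{m}},\qquad \eta=\frac{q+1}{m}+\Delta .
\]
It suffices to obtain $\rho=1+O(\eta)$. If $\eta>1/2$, this follows from (b) with $\delta=1$.
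Otherwise $q\leq m-1$, and we take $s=2\eta$ and $F_0=2$. Then $\kappa=1-\eta$, and so $\kappa m_i+\Delta m_i\leq g_i$.
Proposition~\ref{prop:tail} allows $p=\exp(-\Delta^2m/3)=m^{-2(\alpha+1)}$.
The factor in~(\ref{eq:bound}) is at most $1+2^{\alpha}\eta+(8e)^{\beta}/m=1+O(\eta)$.
\end{proof}

Taking $\varepsilon=1/n$ in (c) gives the ratio $1+o(1)$ whenever $m=\omega(\log\log n)$.

\section{Inapproximability below the Threshold}\label{sec:lower}

In this section all processors have exponent $\alpha$.
We first build a set of jobs that must either use much energy or occupy all $m$ processors of a type at once.
We then use the position of the fully occupied period to encode a truth value.

\subsection{A Tower of Jobs}

Let $R\geq2$ be an integer. Put $T_0=1$, and for $h=1,\ldots,m$ choose an even integer $B_h$ and define $T_h$ so that
\[
b_h\leq B_h\leq4b_h,\quad\text{where } b_h=2\left(2^{\alpha h}R\,T_{h-1}\right)^{1/\beta},\qquad T_h=B_hT_{h-1}.
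\]
The \emph{cells of depth $h$} are the $T_h$ equal parts of $[0,1)$.
We write $T=T_m$ and call the cells of depth $m$ \emph{slots}.
For each $h=1,\ldots,m$ and each cell of depth $h-1$, the \emph{tower} has one job of \emph{level $h$}.
Its window is that cell and its work is $2^{-h}/T_{h-1}$.
There are $\sum_{h=1}^mT_{h-1}\leq T$ jobs.
If the jobs of level $h$ use their whole windows, their total energy is $2^{-\alpha h}$.

\begin{lemma}\label{lem:tower}
There is an integer $C$, depending only on $\alpha$, such that $T\leq R^{C\theta^m}$.
If the tower is scheduled on $m$ processors with energy at most $R$, then some slot is \emph{full}:
throughout this slot, all $m$ processors execute jobs of the tower.
\end{lemma}
\begin{proof}
For a constant $C_1$ depending only on $\alpha$,
\[
\ln T_h\leq\theta\ln T_{h-1}+\ln8+\frac{\alpha h\ln2+\ln R}{\beta}\leq\theta\ln T_{h-1}+C_1h\ln R.
\]
Hence $\ln T\leq C_1\theta^m\ln R\sum_{h\geq1}h\theta^{-h}$, and the series converges.

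A job of level $h$ that runs for less than $2/T_h$ time units uses energy greater than
\[
\left(\frac{2^{-h}}{T_{h-1}}\right)^{\alpha}\left(\frac{T_h}{2}\right)^{\beta}
=\frac{2^{-\alpha h}}{T_{h-1}}\left(\frac{B_h}{2}\right)^{\beta}\geq R.
\]
So in the given schedule, the execution interval of every job of level $h$ contains a cell of depth $h$.
Start with the job of level $1$, take such a cell, pass to the job of level $2$ that has this cell as its window, and continue.
We obtain $m$ jobs whose execution intervals contain a common slot. They run on distinct processors.
\end{proof}

\subsection{The Reduction}

We use the following form of the PCP theorem, due to Feige~\cite{Feige}.
Consider formulas in conjunctive normal form in which each clause has three distinct variables and each variable occurs in exactly five clauses.
There is a constant $\gamma>0$ such that it is $\mathcal{NP}$-hard to distinguish satisfiable formulas
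from those in which every assignment violates at least a fraction $\gamma$ of the clauses.

\begin{theorem}\label{thm:hard}
For every $\alpha>1$ there is $c>0$ with the following property.
Let $m=m(n)\geq1$ be a polynomial-time computable integer function with $m^*-m\to\infty$ as $n\to\infty$.
Then the problem with $n$ jobs and exactly $m$ processors of each type is $\mathcal{NP}$-hard to approximate within
$n^{c\theta^{-m}}=\exp(c\,\theta^{m^*-m})$. In particular, it is $\mathcal{NP}$-hard to approximate within any constant.
\end{theorem}
\begin{proof}
Take a formula as above with $N$ variables and $5N/3$ clauses, where $N$ is large.
Put $n=2N^{3C+1}$ and $m=m(n)$, and choose an integer $R$ with $\frac12N^{\theta^{-m}}\leq R\leq N^{\theta^{-m}}$.
With $c=1/(6C+4)$ we have $N\geq n^{2c}$, and hence
\begin{equation}\label{eq:R}
R\geq\tfrac12\,n^{2c\theta^{-m}}.
\end{equation}
The right side tends to infinity, so $R\geq2$. By Lemma~\ref{lem:tower}, $T\leq N^{C}$.

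For each variable $v$, create a type with $m$ processors and a tower whose jobs can use only this type.
On this type, the slots in $[0,\frac12)$ \emph{belong} to the literal $v$, and those in $[\frac12,1)$ belong to $\neg v$.
For each clause and each way of choosing one slot for each of its three literals, create a \emph{clause job} of work $1/(nT)$.
It can use the types of the three variables of the clause, and its window on each of them is the chosen slot.
The number of jobs is at most $NT+\frac{5N}{3}(T/2)^3\leq2NT^3\leq n$.
Duplicate a clause job until there are exactly $n$ jobs. The construction takes polynomial time.

Suppose that the formula has a satisfying assignment.
On each type, the first processor runs the job of level $1$ during the half that belongs to the false literal, with energy $1/2$.
For $h\geq2$, processor $h$ runs the jobs of level $h$ in their whole windows; these levels use at most $\sum_{h\geq2}2^{-h}=1/2$ in total.
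Send each clause job to the first processor of a type on which its literal is true.
That processor is free of tower jobs during the job's window.
All clause jobs together have work at most $1/T$, so at speed $1$ they fit in their slots and use energy at most $1$.
Thus $OPT\leq N+1\leq2N$.

Suppose instead that every assignment violates at least a fraction $\gamma$ of the clauses, and consider any feasible schedule.
Call a variable \emph{cheap} if its tower uses energy at most $R$, and \emph{expensive} otherwise.
For each cheap variable, choose a full slot by Lemma~\ref{lem:tower} and make the literal to which it belongs false.
Set the expensive variables arbitrarily.
If a violated clause had three cheap variables, the three chosen slots would be the windows of one of its clause jobs,
and that job could not be executed.
So every violated clause contains an expensive variable.
There are therefore at least $\frac15\cdot\frac{5\gamma N}{3}$ expensive variables, and $OPT\geq\gamma NR/3$.

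The two cases differ by a factor of at least $\gamma R/6$.
By~(\ref{eq:R}), this exceeds $n^{c\theta^{-m}}$ for large $N$.
\end{proof}

For randomized algorithms, the same ratios are impossible unless $\mathcal{NP}\subseteq\mathcal{BPP}$.
The reduction needs many types. With a single type, the tower still gives a lower bound for our relaxation.

\begin{proposition}\label{prop:gap}
For all integers $m\geq1$ and $R\geq2$, there is an instance with $m$ identical processors and $n\leq2R^{C\theta^m}$ jobs such that
$OPT/LP^*\geq2^{-\alpha}R\geq2^{-\alpha}(n/2)^{\theta^{-m}/C}$.
\end{proposition}
\begin{proof}
Take a tower, and add for each slot a job of work $1/T$ with that slot as its window.
A feasible schedule has no full slot, so $OPT>R$ by Lemma~\ref{lem:tower}.
In the LP, let each job use each half of its window with weight $1/2$.
These halves start and end at grid points, because $G$ and all $B_h$ are even.
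The load at any time is $(m+1)/2\leq m$, and the cost is at most $2^{\beta}(1+\sum_{h\geq1}2^{-\alpha h})\leq2^{\alpha}$.
\end{proof}

\section{Job Shop Scheduling and Routing without Preemptions}\label{sec:shop}

We now let each job $j$ be an acyclic directed multigraph with a source and a sink.
Every arc has a processor type, a work and a window.
To execute $j$, we choose a path from the source to the sink and execute its arcs in order.
Each arc runs without preemption on one processor of its type, inside its window, and starts only when the previous arc has finished.
Let $n$ be the sum, over the jobs, of the largest number of arcs on such a path.

If each graph consists of parallel arcs, this is the problem of Section~\ref{sec:multi}.
If each graph is a path, it is the non-preemptive version of the job shop problem of~\cite{BKLLS}, with at least $m$ processors at each station.
The model also covers store-and-forward routing of packets with arbitrary sizes, release dates and deadlines,
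when every link consists of at least $m$ speed scalable channels.
The types are then the links, and the graph of a packet is the network unrolled by number of hops.

\begin{theorem}\label{thm:shop}
All three guarantees of Theorem~\ref{thm:main} hold for this problem.
\end{theorem}
\begin{proof}
To divide a type into groups, replace each of its arcs by parallel arcs; this leaves $n$ unchanged.
A configuration is now a path together with an interval for each of its arcs, respecting the order and the windows.
It has the two properties listed at the beginning of Section~\ref{sec:multi}.
The bijection in Lemma~\ref{lem:grid} preserves the order of operations.
Hence Lemmas~\ref{lem:grid} and~\ref{lem:round} apply, and it remains to implement lines~1 and~2 of Algorithm~\ref{algo}.

For each job, form an acyclic network with a node $(v,t)$ for each vertex $v$ and grid point $t$.
Join $(v,t)$ to $(v,t')$ at cost zero when $t'$ is the grid point after $t$.
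For each arc from $u$ to $v$ and each grid interval $[t,t')$ inside its window, join $(u,t)$ to $(v,t')$ at the cost of the corresponding operation.
The configurations in $\mathcal{C}_j$ are the paths from the source at the first grid point to the sink at the last one.
The objective and the constraints~(\ref{lp:load}) are linear in the flow on these arcs.
So the LP is equivalent to one of polynomial size that sends a unit of flow through the network of each job.
A path decomposition of an optimal flow gives an optimal $x$ with polynomial support.
\end{proof}

\section{Conclusions}

Non-preemptive speed scaling on heterogeneous processors becomes approximable within a constant factor
at $\ln\ln n/\ln\frac{\alpha}{\alpha-1}$ processors per type, and within $1+o(1)$ at any larger order of growth.
Our results do not decide whether an approximation scheme already exists at a sufficiently large constant multiple of the threshold.
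For identical processors, they reduce the question of a randomized polynomial-time approximation scheme for all $m$
to the range $m=O_{\varepsilon}(\log\log n)$.
By Proposition~\ref{prop:gap}, handling all of this range requires more than the relaxation used here.

\end{document}
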